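\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\theoremstyle{remark}
\newtheorem*{introrems}{Remarks}

\title{A counting proof that amenable left-orderable groups are locally indicable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~W.~Morris proved that a finitely generated, amenable group with a nontrivial, orientation-preserving action on the line maps onto~$\integer$. We give a short proof that writes down a nonzero homomorphism to~$\real$: it is the mean increment of a function that counts the occurrences of one generator along a greedy path. No compact space of orders or actions is needed, nor any recurrence theorem, nor the theorems of Conrad and H\"older. The same argument proves the generalization due to Antol\'in and Rivas.
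\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A group that maps onto~$\integer$ acts nontrivially on the real line by translations. In 2006, D.~W.~Morris \cite{Morris} showed that, among finitely generated, amenable groups, no others have a nontrivial, orientation-preserving action on the line. In this note, we deduce his theorem directly from the existence of an invariant mean.

\begin{defn}
Let a group $\Gamma$ act on a set~$X$. For $\gamma \in \Gamma$ and $f \colon X \to \real$, put $(\gamma f)(x) = f(\gamma^{-1}x)$.
\begin{itemize}
\item A \emph{mean} on~$X$ is a linear functional~$m$ on the bounded real functions on~$X$, such that $m(\one_X) = 1$, and $m(f) \ge 0$ whenever $f \ge 0$. For $A \subset X$, we write $m(A)$ for $m(\one_A)$.
\item The mean is \emph{$\Gamma$-invariant} if $m(\gamma f) = m(f)$ for all $\gamma$ and all bounded~$f$.
\item $\Gamma$ is \emph{amenable} if its action on itself by left multiplication has an invariant mean.
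\end{itemize}
\end{defn}

The equivalent definition in \cite{Morris} asks for an invariant probability measure on every compact Hausdorff $\Gamma$-space. Applied to the Stone--\v{C}ech compactification of~$\Gamma$, it provides an invariant mean.

\begin{introthm}[Morris \cite{Morris}] \label{LineThm}
A finitely generated, amenable group acts nontrivially on~$\real$ by orientation-preserving homeomorphisms if and only if it maps onto~$\integer$.
\end{introthm}

The algebraic form of this result settled a question of P.~Linnell \cite{Linnell}.

\begin{defn}
A group is \emph{left orderable} if it has a total order that is preserved by left multiplication. It is \emph{locally indicable} if all of its nontrivial, finitely generated subgroups map onto~$\integer$.
\end{defn}

\begin{introthm}[Morris \cite{Morris}] \label{OrderThm}
If a left-orderable group is amenable, then it is locally indicable.
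\end{introthm}

Both theorems follow at once from the next one (see Section~\ref{AmenSect}), so that is the one we prove. It is a restatement of the theorem of Y.~Antol\'in and C.~Rivas on co-amenable, relatively convex subgroups.

\begin{introthm}[Antol\'in and Rivas \cite{AntolinRivas}] \label{MeanThm}
Let a finitely generated group~$\Gamma$ act transitively, by order-preserving bijections, on a totally ordered set~$X$ with more than one point. If $X$ has a $\Gamma$-invariant mean, then $\Gamma$ maps onto~$\integer$.
\end{introthm}

\begin{introrems} \
\begin{enumerate}
\item Morris applies the Poincar\'e Recurrence Theorem to an invariant measure on the compact space of left orders. This produces a Conradian order, from which the homomorphism is extracted by means of convex subgroups and H\"older's theorem on Archimedean orders. The books \cite[\S10.7]{ClayRolfsen} and \cite[\S4.1]{DNR} follow the same route, and \cite{AntolinRivas} adapts it to a larger compact space.
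\item A second proof is due to B.~Deroin \cite{Deroin}. He conjugates the action to an almost-periodic one, compactifies the line as an orbit of a flow, and disintegrates an invariant measure along the orbits. See \cite[\S2]{BGM} for a later form of this approach.
\item Two of our ingredients are borrowed. The sequence $(x_n)$ of Section~\ref{SeqSect} is the one that Deroin \cite[\S3]{Deroin} uses to obtain an action with bounded displacements, and averaging a cocycle to obtain a homomorphism (Section~\ref{HomSect}) is a standard device. The step that we believe to be new is in Section~\ref{CountSect}: counting only the steps made by \emph{one} generator gives an exact identity, which shows that the average is not zero.
\item For countable groups, the method of \cite{Morris} also yields an order that is recurrent for every cyclic subgroup. We bypass that result, and do not reprove it.
\end{enumerate}
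\end{introrems}

\begin{proof}[Proof of Theorem~\ref{MeanThm}]
Fix an invariant mean~$m$, a finite generating set $S = S^{-1}$ of~$\Gamma$, and a point $x_0 \in X$. The sets $\{x \mid x \ge x_0\}$ and $\{x \mid x \le x_0\}$ cover~$X$, so one of them has positive mean. After reversing the order if necessary, we have
\[ m(X^+) > 0, \quad \text{where } X^+ = \{\, x \in X \mid x \ge x_0 \,\}. \]
This notation is kept throughout Sections \ref{SeqSect}--\ref{HomSect}, which carry out the following three steps.
\begin{enumerate}
\item[\S\ref{SeqSect}.] Let $x_{n+1} = s_n x_n$, where $s_n \in S$ moves~$x_n$ as far to the right as possible. For some $s \in S$, the union~$E$ of the intervals $[x_n, x_{n+1})$ with $s_n = s$ has positive mean.
\item[\S\ref{CountSect}.] Let $F(x)$ be the number of~$n$ with $s_n = s$ and $x_n \le x$. Then $F - tF$ is bounded for each $t \in S$, and $F - sF = \one_E$.
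\item[\S\ref{HomSect}.] Hence $\varphi(\gamma) = m(F - \gamma F)$ defines a homomorphism $\Gamma \to \real$, and $\varphi(s) = m(E) > 0$.
\end{enumerate}
Thus $\varphi(\Gamma)$ is a nontrivial, finitely generated, torsion-free abelian group, so it maps onto~$\integer$.
\end{proof}

\section{The greedy sequence} \label{SeqSect}

\begin{defn}[cf.\ Deroin {\cite[\S3]{Deroin}}]
For $n = 0, 1, 2, \ldots$, recursively choose $s_n \in S$ and $x_{n+1} \in X$, such that
\[ x_{n+1} = s_n x_n = \max_{t \in S} \, t x_n . \]
\end{defn}

\begin{lem} \label{SeqLem} \
\begin{enumerate}
\item \label{SeqLem-incr} The sequence $(x_n)$ is strictly increasing.
\item \label{SeqLem-step} If $x < x_n$ and $t \in S$, then $tx < x_{n+1}$.
\item \label{SeqLem-cof} Every point of~$X$ is less than some~$x_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{SeqLem-incr}) The action is transitive and $X \neq \{x_n\}$, so some $t \in S$ moves~$x_n$. One of $t x_n$ and $t^{-1} x_n$ is then greater than~$x_n$.

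(\ref{SeqLem-step}) We have $tx < t x_n \le x_{n+1}$.

(\ref{SeqLem-cof}) Every point can be written as $t_k \cdots t_1 x_0$, with $t_i \in S$. Starting from $x_0 < x_1$ and applying (\ref{SeqLem-step}) $k$~times gives $t_k \cdots t_1 x_0 < x_{k+1}$.
\end{proof}

So the intervals $[x_n, x_{n+1}) = \{\, x \in X \mid x_n \le x < x_{n+1} \,\}$ partition~$X^+$. Grouping them by the value of~$s_n$ divides $X^+$ into finitely many sets. Since $m(X^+) > 0$, we obtain:

\begin{cor} \label{PosCor}
There exists $s \in S$, such that the set
\[ E = \bigcup_{n \,:\, s_n = s} [x_n, x_{n+1}) \]
satisfies $m(E) > 0$.
\end{cor}

\section{Counting the steps of one generator} \label{CountSect}

Fix $s$ and~$E$ as in Corollary~\ref{PosCor}.

\begin{defn}
For $x \in X$, let
\[ F(x) = \# \{\, n \ge 0 \mid s_n = s \text{ and } x_n \le x \,\} . \]
This number is finite, by parts (\ref{SeqLem-incr}) and~(\ref{SeqLem-cof}) of Lemma~\ref{SeqLem}.
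\end{defn}

\begin{lem} \label{CountLem} \
\begin{enumerate}
\item \label{CountLem-bdd} $|F - tF| \le 1$ for every $t \in S$.
\item \label{CountLem-exact} $F - sF = \one_E$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{CountLem-bdd}) Given $x \in X$, let $k$ be minimal with $x < x_k$. Then $F(x)$ counts all $n < k$ with $s_n = s$. Since $tx < x_{k+1}$ by Lemma~\ref{SeqLem}(\ref{SeqLem-step}), the only other index that $F(tx)$ can count is $n = k$. So $F(tx) \le F(x) + 1$ for all $x \in X$ and $t \in S$. Because $S = S^{-1}$, the conclusion follows.

(\ref{CountLem-exact}) If $s_n = s$, then $s x_n = x_{n+1}$, so $x_n \le s^{-1} x$ if and only if $x_{n+1} \le x$. Therefore
\[ F(x) - F(s^{-1}x) = \# \{\, n \ge 0 \mid s_n = s \text{ and } x_n \le x < x_{n+1} \,\} = \one_E(x) . \qedhere \]
\end{proof}

\section{The homomorphism} \label{HomSect}

\begin{prop}
The formula $\varphi(\gamma) = m(F - \gamma F)$ defines a homomorphism $\varphi \colon \Gamma \to \real$, with $\varphi(s) > 0$.
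\end{prop}

\begin{proof}
For $\gamma, \lambda \in \Gamma$, we have
\[ F - \gamma\lambda F = (F - \gamma F) + \gamma (F - \lambda F) . \]
By Lemma~\ref{CountLem}(\ref{CountLem-bdd}) and induction on word length, this identity shows that $F - \gamma F$ is bounded for every $\gamma \in \Gamma$, so $\varphi$ is defined. Applying the invariant mean~$m$ to the same identity gives $\varphi(\gamma\lambda) = \varphi(\gamma) + \varphi(\lambda)$. Finally, $\varphi(s) = m(E) > 0$, by Lemma~\ref{CountLem}(\ref{CountLem-exact}).
\end{proof}

This completes the proof of Theorem~\ref{MeanThm}.

\section{Amenable groups} \label{AmenSect}

To pass from Theorem~\ref{MeanThm} to Morris's theorems, we need only a standard observation.

\begin{lem} \label{MeanLem}
If a subgroup~$\Lambda$ of an amenable group~$\Gamma$ acts on a nonempty set~$X$, then $X$ has a $\Lambda$-invariant mean.
\end{lem}

\begin{proof}
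Choose $x \in X$ and a set~$R$ of representatives of the right cosets of~$\Lambda$. The map $p \colon \Gamma \to X$ given by $p(\lambda r) = \lambda x$, for $\lambda \in \Lambda$ and $r \in R$, is $\Lambda$-equivariant. So if $M$ is an invariant mean on~$\Gamma$, then $f \mapsto M(f \circ p)$ is a $\Lambda$-invariant mean on~$X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LineThm}]
Given a nontrivial action, let $X \subset \real$ be the orbit of a point that is not fixed by the whole group, and apply Lemma~\ref{MeanLem} and Theorem~\ref{MeanThm}. Conversely, a surjection onto~$\integer$ gives a nontrivial action by translations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{OrderThm}]
Let $\Lambda$ be a nontrivial, finitely generated subgroup. Apply Lemma~\ref{MeanLem} and Theorem~\ref{MeanThm} to the action of~$\Lambda$ on $X = \Lambda$ by left multiplication.
\end{proof}

We end by computing~$\varphi$ in a familiar case.

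\begin{eg}
Let $\Gamma$ be the solvable group generated by $a(x) = 2x$ and $b(x) = x+1$. Take $S = \{a^{\pm1}, b^{\pm1}\}$, $x_0 = 1$, and $X = \Gamma x_0$. We may choose $s_n = a$ for all~$n$, so $x_n = 2^n$ and $E = X^+$. Then $F(x) = 1 + \lfloor \log_2 x \rfloor$ for $x \ge 1$, and $F(x) = 0$ otherwise. We have $\varphi(a) = m(X^+)$, and $\varphi(b) = 0$ because $b = aba^{-1}b^{-1}$. Thus $\varphi(\gamma)$ is $m(X^+)$ times the base-$2$ logarithm of the slope of~$\gamma$.
\end{eg}

\begin{thebibliography}{9}

\bibitem{AntolinRivas}
Y.~Antol\'in and C.~Rivas,
\emph{The space of relative orders and a generalization of Morris indicability theorem},
arXiv:1802.05217.

\bibitem{BGM}
J.~Brum, M.~Gilabert Vio and N.~Matte Bon,
\emph{Groups with classifiable actions on the line},
arXiv:2605.13406.

\bibitem{ClayRolfsen}
A.~Clay and D.~Rolfsen,
\emph{Ordered groups and topology},
arXiv:1511.05088.

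\bibitem{Deroin}
B.~Deroin,
\emph{Almost-periodic actions on the real line},
Enseign. Math. (2) \textbf{59} (2013), 183--194.
Section numbers refer to the preprint version, arXiv:1102.4524.

\bibitem{DNR}
B.~Deroin, A.~Navas and C.~Rivas,
\emph{Groups, orders, and dynamics},
arXiv:1408.5805.

\bibitem{Linnell}
P.~A.~Linnell,
\emph{Left ordered amenable and locally indicable groups},
J. London Math. Soc. (2) \textbf{60} (1999), 133--142.

\bibitem{Morris}
D.~W.~Morris,
\emph{Amenable groups that act on the line},
Algebr. Geom. Topol. \textbf{6} (2006), 2509--2518.

\end{thebibliography}

\end{document}
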